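\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DP}{\mathrm{DP}}

\title{A short proof of adaptation of the mixing measure\\ in Dirichlet process mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Dirichlet process location mixture is fitted to $n$ observations from a mixture with $K$ components. Ascolani (2026) proved that the posterior leaves mass at most $n^{-1/2+\delta}$ beyond the first $K$ stick-breaking weights, for every $\delta>0$. We give a short and elementary proof. The prior is split over the Voronoi cells of the true atoms, and each cell is handled by a recursion on its first stick. The data enter through a Kullback--Leibler bound and finitely many trigonometric moments. No empirical process theory, density contraction rate or local geometry theorem is invoked. The argument also replaces $n^{\delta}$ by any diverging sequence, and it extends the phase transition for the weights to every concentration parameter.
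\end{abstract}

\section{Introduction}

A location mixture with kernel $f$ and mixing measure $P$ on $\Theta\subset\R^D$ has density
\[
Pf(x)=\int_\Theta f(x-\theta)\,P(\dd\theta).
\]
When the number of components is unknown, $P$ is commonly given a Dirichlet process prior $\Pi$ \cite{ferguson,lo}. Then $P=\sum_{k\ge1}w_k\delta_{\theta_k}$ has infinitely many atoms. If the data come from a mixing measure $P^*$ with only $K$ atoms, one would like the posterior to empty the superfluous ones. Ascolani \cite{ascolani} showed that it does. This paper gives a simpler proof of his theorem.

\subsection*{Main results}

We prove that, for every concentration parameter $\alpha>0$ and every sequence $M_n\to\infty$,
\begin{equation}\label{eq:intro}
\Pi\Big(\sum_{k>K}w_k>\frac{M_n}{\sqrt n}\ \Big|\ X_{1:n}\Big)\to0
\end{equation}
in probability, and that the first $K$ weights and atoms recover those of $P^*$ at the same rate. The case $M_n=n^\delta$ is the main theorem of \cite{ascolani} (Theorem 2 there, with its Corollary 1).

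The proof in \cite{ascolani} bounds the evidence from below by expanding the log-likelihood over Glivenko--Cantelli and Donsker classes. It then imports a density contraction rate and a bound on the density of Dirichlet means from \cite{hairault}, and the local geometry theorem of \cite{gassiat}. It ends with a six-step estimate of a prior probability, organized by the positions and sizes of the first $K$ atoms.

The main simplification is to ignore the order of the sticks until the very end. As an unordered measure, $P$ splits into independent Dirichlet processes on the $K$ Voronoi cells. The prior estimate thus becomes a question about a single cell, which one recursive inequality answers (Lemma \ref{lem:cell}). The order is then restored in a few lines, because it is size-biased. The other ingredients are replaced by the inequalities of Jensen and Hoeffding and an explicit interpolation. Apart from the stick-breaking construction, we quote only two classical properties of the Dirichlet process.

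As a by-product, the second main result of \cite{ascolani}, a phase transition proved there for large $\alpha$, follows for all $\alpha$ (Theorem \ref{thm:transition}).

\subsection*{Structure of the paper}

Section \ref{sec:setting} fixes the setting and states the evidence bound. Section \ref{sec:main} derives the main theorem from two propositions, and Section \ref{sec:discussion} comments on the scope of the method. The evidence bound is proved in Section \ref{sec:evidence}, and the remaining proofs are in the Appendix.

\subsection{Related works}

Rates for mixing measures are studied in \cite{chen,nguyen,heinrich,guha}, among others. The recent preprint \cite{local} considers local recovery of countably supported mixing measures for the Gaussian kernel. The closest work is \cite{ascolani}. From it we take the problem, the exponent of the evidence and the set over which the evidence is bounded. We also keep its plan of comparing the evidence with a prior probability, which goes back to \cite{rousseau} for overfitted mixtures and to \cite{hairault} for the Dirichlet process.

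Several tools are adapted from elsewhere. Our discrepancy $\Delta$ is the pseudodistance of Gassiat and van Handel \cite{gassiat}, written with Voronoi cells as in \cite{manole}; their proof also uses Fourier methods. Controlling a mixing measure through estimable moments and Hermite interpolation is an idea used by Wu and Yang \cite{wu}; see \cite{wei} for general test functions. Nonnegative polynomials vanishing on the support are familiar as dual certificates \cite{decastro}. Combining tests with a Kullback--Leibler bound is the standard scheme of \cite{ggv}. The negative moment in Lemma \ref{lem:cell}, which we bound directly, can also be read off the identity of Cifarelli and Regazzini \cite{cifarelli}.

\section{General setting}\label{sec:setting}

\subsection{The Dirichlet process}

Let $\Pi$ be the law of $P\sim\DP(\alpha,P_0)$ together with its stick-breaking representation \cite{sethuraman}:
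\[
P=\sum_{k\ge1}w_k\delta_{\theta_k},\qquad w_k=v_k\prod_{j<k}(1-v_j),\qquad v_k\sim\mathrm{Beta}(1,\alpha),\qquad \theta_k\sim P_0,
\]
where all the $v_k$ and $\theta_k$ are independent. Note that $\Pi(1-v_k\le t)=t^\alpha$ for $t\in[0,1]$. We write $R_N=\sum_{k>N}w_k=\prod_{k\le N}(1-v_k)$. The two properties that we quote are the following.
\begin{enumerate}
\item[(D1)] \emph{Self-similarity} \cite[Chapter 4]{gv}. Let $V_1,\dots,V_K$ be a measurable partition with $\alpha_k=\alpha P_0(V_k)>0$. Then $(P(V_k))_{k\le K}\sim\mathrm{Dirichlet}(\alpha_1,\dots,\alpha_K)$ and $P(\cdot\mid V_k)\sim\DP(\alpha_k,P_0(\cdot\mid V_k))$. This vector and these $K$ measures are mutually independent.
\item[(D2)] \emph{Size-biased order} \cite{mccloskey,pitman}. Let $P_0$ be nonatomic. Given $P$, the sequence $\theta_1,\theta_2,\dots$ is distributed as successive draws without replacement from the atoms of $P$, with probabilities proportional to their masses.
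\end{enumerate}
Property (D2) is the invariance of $(w_k)$ under size-biased permutation, combined with the fact that the atoms are i.i.d.\ and independent of the weights.

\subsection{Assumptions}

The model is $X_i\mid P\overset{\text{i.i.d.}}{\sim}Pf$ with $P\sim\Pi$, and $\Pi(\cdot\mid X_{1:n})$ is its posterior. We assume:
\begin{enumerate}
\item[(A1)] The data are i.i.d.\ from $Q(\dd x)=P^*f(x)\,\dd x$, where $P^*=\sum_{k=1}^Kw_k^*\delta_{\theta_k^*}$ has distinct atoms and positive weights.
\item[(A2)] $\Theta\subset\R^D$ is compact and contains every $\theta_k^*$.
\item[(A3)] $P_0$ is a probability on $\Theta$ with bounded Lebesgue density. There is $c>0$ such that $P_0(\|\theta-\theta_k^*\|\le r)\ge cr^D$ for all $k\le K$ and $r\le1$.
\item[(B)] $f$ is a positive $C^1$ density. For some $\gamma\ge0$ and $C_f>0$, we have $\|\nabla\log f(x)\|\le C_f(1+\|x\|)^\gamma$ for all $x$, and $\int e^{M\|x\|^\gamma}f(x)\,\dd x<\infty$ for all $M>0$.
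\end{enumerate}
These conditions follow from those of \cite{ascolani}. Condition (B) is part of (B1)--(B2) there. The density of $P_0$ is there continuous and positive at each $\theta_k^*$. This is understood, in the proof of Theorem 1 of that paper, as a positive lower bound on a neighbourhood of $\theta_k^*$, which gives (A3).

Throughout, $b=\mathrm{diam}(\Theta)$, $w_-=\min_kw_k^*$ and
\[
\kappa=KD+(K-1)+\alpha .
\]
The letters $c,C$ denote positive constants that depend only on the model and on $P^*$, and may change from line to line. We write $Pg=\int g\,\dd P$ for a function $g$ of $\theta$, and $\E_Q$ for expectation over the data.

The error made by the first $K$ sticks is
\[
\rho=\min_{\sigma}\max_{k\le K}\max\big\{|w_{\sigma(k)}-w_k^*|,\ \|\theta_{\sigma(k)}-\theta_k^*\|\big\},
\]
where $\sigma$ ranges over the permutations of $\{1,\dots,K\}$. It controls both the residual mass and the Wasserstein distance:
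\begin{equation}\label{eq:rho}
R_K\le K\rho,\qquad W_1(P,P^*)\le(1+Kb)\rho .
\end{equation}
The first bound holds because $R_K=\sum_{k\le K}(w_k^*-w_{\sigma(k)})$. For the second, move mass $\min\{w_k^*,w_{\sigma(k)}\}$ from $\theta_{\sigma(k)}$ to $\theta_k^*$. The remaining mass is at most $K\rho$ and travels at most $b$.

\subsection{The evidence lower bound}

Let $L_n(P)=\prod_{i\le n}Pf(X_i)/P^*f(X_i)$ and $Z_n=\int L_n\,\dd\Pi$, so that $\Pi(B\mid X_{1:n})=Z_n^{-1}\int_BL_n\,\dd\Pi$. The next statement is Theorem 1 of \cite{ascolani}. We reprove it in Section \ref{sec:evidence}.

\begin{theorem}\label{thm:evidence}
Assume (A1)--(A3) and (B). For every $\epsilon>0$ there is $c_\epsilon>0$ such that, for all $n$, we have $Z_n\ge c_\epsilon n^{-\kappa/2}$ with probability at least $1-\epsilon$.
\end{theorem}

\section{Concentration in the latent space}\label{sec:main}

\subsection{Adaptation of the mixing measure}

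\begin{theorem}\label{thm:main}
Assume (A1)--(A3) and (B). For every $\alpha>0$ and every $M_n\to\infty$,
\[
\Pi\big(\rho>M_n/\sqrt n\mid X_{1:n}\big)\to0
\]
in probability. By \eqref{eq:rho}, the same holds with $\sum_{k>K}w_k$ or $W_1(P,P^*)$ in place of $\rho$.
\end{theorem}

The proof uses two functionals of $P$ that do not depend on the order of the sticks. Let $V_k$ be the set of points of $\Theta$ whose nearest true atom is $\theta_k^*$, with ties going to the smallest index. Define
\begin{align*}
\Delta(P)&=\max_{k\le K}\max\bigg\{|P(V_k)-w_k^*|,\ \Big\|\int_{V_k}(\theta-\theta_k^*)\,P(\dd\theta)\Big\|,\ \int_{V_k}\|\theta-\theta_k^*\|^2P(\dd\theta)\bigg\},\\
\tau(P)&=\sum_{k\le K}\Big(P(V_k)-\max_{\theta\in V_k}P(\{\theta\})\Big).
\end{align*}
Thus $\tau$ is the mass that remains when the heaviest atom of each cell is removed. The first proposition concerns only the prior. It says that when $\Delta$ is small, $\tau$ is rarely much larger than $\Delta$.

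\begin{proposition}\label{prop:prior}
Assume (A1)--(A3).
\begin{enumerate}
\item $\Pi(\Delta\le r)\le Cr^\kappa$ for all $r>0$.
\item If $r_n\to0$ and $s_n/r_n\to\infty$, then $\Pi(\Delta\le r_n,\ \tau>s_n)=o(r_n^\kappa)$.
\end{enumerate}
\end{proposition}

The second proposition transfers such estimates to the posterior.

\begin{proposition}\label{prop:transfer}
Assume (A1)--(A3) and (B). Let $B_n$ be events concerning $(w_k,\theta_k)_{k\ge1}$ such that
\[
\Pi\big(B_n\cap\{\Delta\le t/\sqrt n\}\big)=o(n^{-\kappa/2})\qquad\text{for every fixed }t>0 .
\]
Then $\Pi(B_n\mid X_{1:n})\to0$ in probability.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $s_n\to0$ such that $\sqrt n\,s_n\to\infty$ and $\sqrt n\,s_n=o(M_n)$, and let $B_n=\{\Delta>s_n\}\cup\{\tau>s_n\}$. For fixed $t$ and large $n$, the event $B_n\cap\{\Delta\le t/\sqrt n\}$ equals $\{\Delta\le t/\sqrt n,\ \tau>s_n\}$. The two propositions therefore give $\Pi(B_n\mid X_{1:n})\to0$ in probability.

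Let $n$ be large and $P\notin B_n$. Pick an atom $\vartheta_k$ of maximal mass $\omega_k$ in each cell $V_k$, and call these $K$ atoms heavy. All other atoms together have mass $\tau\le s_n$. Removing their contribution from the first two terms of $\Delta$ gives
\[
|\omega_k-w_k^*|\le2s_n,\qquad \omega_k\|\vartheta_k-\theta_k^*\|\le(1+b)s_n .
\]
In particular $\omega_k\ge w_-/2$. Hence $\rho\le Cs_n\le M_n/\sqrt n$ whenever $\theta_1,\dots,\theta_K$ are the heavy atoms in some order.

The likelihood depends on the sticks only through $P$, so (D2) holds under the posterior too. At each of the first $K$ draws some heavy atom is still available. The conditional probability of drawing an atom that is not heavy is thus at most $2s_n/w_-$. We conclude that
\[
\Pi\big(\rho>M_n/\sqrt n\mid X_{1:n}\big)\le\Pi(B_n\mid X_{1:n})+2Ks_n/w_-\to0 .\qedhere
\]
\end{proof}

\subsection{The phase transition}

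The following result is not needed for Theorem \ref{thm:main}. It shows that the rate in \eqref{eq:intro} is exact, and it describes the later sticks.

\begin{theorem}\label{thm:transition}
Assume (A1)--(A3) and (B). For all $\alpha,\beta,\epsilon>0$ and every $M_n\to\infty$, the posterior probabilities of the events
\[
\Big\{R_K<\frac1{M_n\sqrt n}\Big\}\qquad\text{and}\qquad\Big\{\Big|\frac{\log R_{\lceil\beta\log n\rceil}}{\log n}+\frac12+\frac\beta\alpha\Big|>\epsilon\Big\}
\]
tend to zero in probability.
\end{theorem}

\begin{remark}
Let $\delta>0$ and $0<\underline\beta<\alpha\delta<\bar\beta$. Then $R_{\lceil\bar\beta\log n\rceil}<n^{-1/2-\delta}<R_{\lceil\underline\beta\log n\rceil}$ with posterior probability tending to one. This is the conclusion of Theorem 3 of \cite{ascolani}, where $\alpha$ must exceed a threshold. Whether the threshold is necessary was left open there; we see that it is not.
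\end{remark}

\section{Discussion}\label{sec:discussion}

The three terms of $\kappa$ have separate sources. The cell masses cost $r^{K-1}$. In cell $k$, the first moment costs $r^D$ and the second moment costs $r^{\alpha_k}$, where $\sum_k\alpha_k=\alpha$. The resulting upper bound matches the evidence up to a constant, which is why no factor $n^\delta$ is lost.

The kernel is used only in the Kullback--Leibler bound \eqref{eq:kl} and in Lemma \ref{lem:moments}, so the proof applies to any kernel for which these two statements hold. The prior is used more specifically: (D1) fails for the Pitman--Yor process, which would need another argument. We have not revisited the results of \cite{ascolani} on clustering and truncation.

\section{Proof of Theorem \ref{thm:evidence}}\label{sec:evidence}

\paragraph{A Kullback--Leibler bound.}
By (B), there is a function $S(x)=C(1+\|x\|^\gamma)$ that bounds $\|\nabla\log f(x-\theta)\|$ for all $\theta$ in the convex hull of $\Theta$, and $\int e^{MS}\dd Q<\infty$ for all $M>0$. For $\theta,\theta'$ in this hull, $f(x-\theta)\le e^{bS(x)}f(x-\theta')$. Averaging gives
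\[
e^{-bS}\le\frac{Pf}{P^*f}\le e^{bS},\qquad\|\nabla f(x-\theta)\|\le S(x)e^{bS(x)}P^*f(x).
\]
The second inequality is a Lipschitz bound in $\theta$, so $|Pf-P^*f|\le W_1(P,P^*)\,Se^{bS}P^*f$. Using $\log y\le y-1$, we obtain
\begin{equation}\label{eq:kl}
\int\log\frac{P^*f}{Pf}\,\dd Q\le\int\frac{(Pf-P^*f)^2}{Pf}\,\dd x\le W_1(P,P^*)^2\int S^2e^{3bS}\dd Q=C\,W_1(P,P^*)^2 .
\end{equation}

\paragraph{Averaging over a neighbourhood.}
Let $v_k^*=w_k^*/(w_k^*+\dots+w_K^*)$ be the stick-breaking ratios of $P^*$, so that $v_k^*\in(0,1)$ for $k<K$ and $v_K^*=1$. Put $r=n^{-1/2}$ and
\[
U=\big\{|v_k-v_k^*|\le r\ \text{and}\ \|\theta_k-\theta_k^*\|\le r\ \text{for all }k\le K\big\}.
\]
By independence and (A3), $\Pi(U)\ge c\,r^{K-1}r^\alpha r^{KD}=cn^{-\kappa/2}$. On $U$ we have $\rho\le Kr$, since each of $w_1,\dots,w_K$ is a product of at most $K$ factors in $[0,1]$. By \eqref{eq:rho} and \eqref{eq:kl}, it follows that $\E_Q\log L_n(P)\ge-C$ on $U$.

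Let $\bar Z=\Pi(U)^{-1}\int_UL_n\,\dd\Pi$. Then $\E_Q\bar Z=1$, and Jensen's inequality gives $\E_Q\log\bar Z\ge-C$. Since $(\log\bar Z)^+\le\bar Z$, we get $\E_Q(\log\bar Z)^-\le1+C$. By Markov's inequality, $\bar Z\ge e^{-(1+C)/\epsilon}$ with probability at least $1-\epsilon$. Finally, $Z_n\ge\Pi(U)\bar Z$. \qed

\appendix
\section{Proofs}

\subsection{Proof of Proposition \ref{prop:prior}}

We begin with a single cell. Let $a>0$, let $G$ be a compactly supported probability on $\R^D$ with bounded density, and let $H\sim\DP(a,G)$. Write
\[
m=\int x\,H(\dd x),\qquad Y=\int\|x\|^2H(\dd x),\qquad A(r,z)=\{\|m-z\|\le r,\ Y\le r\}.
\]

\begin{lemma}\label{lem:cell}
There is $C=C(a,G)$ such that $\Prob(A(r,z))\le Cr^{D+a}$ for all $r>0$ and $z\in\R^D$. Moreover, if $s_n/r_n\to\infty$, then
\[
\Prob\Big(A(r_n,0),\ \max_xH(\{x\})<1-s_n\Big)=o(r_n^{D+a}).
\]
\end{lemma}

\begin{proof}
Break off the first stick: $H=v\delta_\xi+(1-v)H'$, where $v\sim\mathrm{Beta}(1,a)$, $\xi\sim G$ and $H'\sim\DP(a,G)$ are independent. With primes referring to $H'$,
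\[
m=v\xi+(1-v)m',\qquad Y=v\|\xi\|^2+(1-v)Y'.
\]

\emph{A negative moment.} We claim that $\E Y^{-a}<\infty$. Choose $q\in(0,1/4]$ such that $a/q$ is an integer. Since $Y$ exceeds each of its two summands,
\[
\E Y^{-(p+q)}\le\E\big[v^{-q}(1-v)^{-p}\big]\ \E\|\xi\|^{-2q}\ \E Y^{-p}\qquad\text{for }0\le p<a .
\]
The first factor is finite because $q<1$ and $p<a$. The second is finite because $2q<D$ and $G$ has bounded density. Taking $p=0,q,\dots,a-q$ in turn proves the claim.

\emph{The recursion.} Let $\varphi(r)=\sup_z\Prob(A(r,z))$. For $\eta\in(0,1/2]$ and $s\ge0$ we show that
\begin{equation}\label{eq:rec}
\Prob\big(A(r,z),\ 1-v>s\big)\le\Prob(v<\eta)\,\varphi(2r)+C\eta^{-D}r^{D+a}\,\E\big[Y^{-a}\one\{sY\le r\}\big].
\end{equation}
If $v<\eta$, then $A(r,z)$ forces $Y'\le2r$ and $\|m'-(z-v\xi)/(1-v)\|\le2r$. Conditioning on $(v,\xi)$ gives the first term.

If $v\ge\eta$, then $A(r,z)$ confines $\xi$ to a ball of radius $r/\eta$ determined by $(v,H')$. Given $(v,H')$, this has probability at most $C(r/\eta)^D$. The event in \eqref{eq:rec} also requires $s<1-v\le r/Y'$. Given $H'$, this has probability at most $(r/Y')^a\one\{sY'\le r\}$. This gives the second term.

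\emph{Conclusion.} Take $s=0$ and fix $\eta$ so small that $\Prob(v<\eta)\le2^{-(D+a+1)}$. Then \eqref{eq:rec} yields
\[
\varphi(r)\le2^{-(D+a+1)}\varphi(2r)+Cr^{D+a}.
\]
Iterating and using $\varphi\le1$, we obtain $\varphi(r)\le Cr^{D+a}\sum_{j\ge0}2^{-j}$, which is the first assertion.

Now insert this bound in \eqref{eq:rec}, with $(r,s)=(r_n,s_n)$ and arbitrary $\eta$. The expectation there tends to zero by dominated convergence, so
\[
\limsup_n\ r_n^{-(D+a)}\,\Prob\big(A(r_n,0),\ v<1-s_n\big)\le C\,\Prob(v<\eta).
\]
Let $\eta\to0$. The second assertion follows because $v\le\max_xH(\{x\})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prior}]
We may assume $r\le w_-/2$, since point 1 is trivial for larger $r$. Let $p_k=P(V_k)$, and let $H_k$ be $P(\cdot\mid V_k)$ translated by $-\theta_k^*$. By (A3), $\alpha_k=\alpha P_0(V_k)>0$. By (D1), the vector $(p_k)$ and the measures $H_1,\dots,H_K$ are independent, and Lemma \ref{lem:cell} applies to $H_k$ with $a=\alpha_k$.

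If $\Delta\le r$, then $|p_k-w_k^*|\le r$ for all $k$. This has probability at most $Cr^{K-1}$, because the Dirichlet density is bounded where all $p_k\ge w_-/2$. In addition, each $H_k$ must satisfy $A(2r/w_-,0)$. Hence
\[
\Pi(\Delta\le r)\le Cr^{K-1}\prod_{k\le K}r^{D+\alpha_k}=Cr^\kappa .
\]
For point 2, note that $\tau=\sum_kp_k\big(1-\max_xH_k(\{x\})\big)$. So $\tau>s_n$ implies $\max_xH_k(\{x\})<1-s_n$ for some $k$. By Lemma \ref{lem:cell}, the $k$-th factor of the product then becomes $o(r_n^{D+\alpha_k})$. Summing over $k$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:transfer}}

We first show that finitely many bounded statistics detect $\Delta$.

\begin{lemma}\label{lem:moments}
There are bounded measurable functions $\psi_1,\dots,\psi_J:\R^D\to\R$ such that, for every probability $P$ on $\Theta$,
\[
\Delta(P)\le\max_{j\le J}\Big|\int\psi_j\,(Pf-P^*f)\,\dd x\Big| .
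\]
\end{lemma}

\begin{proof}
Call $g$ \emph{estimable} if $g(\theta)=\int\psi(x)f(x-\theta)\,\dd x$ for some bounded $\psi$. In that case $Pg-P^*g=\int\psi\,(Pf-P^*f)\,\dd x$. Estimable functions form a linear space. The characteristic function $\hat f$ does not vanish near the origin, and $\int e^{it\cdot x}f(x-\theta)\,\dd x=\hat f(t)e^{it\cdot\theta}$. So $\cos(t\cdot\theta)$ and $\sin(t\cdot\theta)$ are estimable for all small $t$.

Let $u(\theta)=(\sin\lambda\theta^{(1)},\dots,\sin\lambda\theta^{(D)})$, where superscripts denote coordinates. Fix $\lambda>0$ so small that all polynomials in $u$ of degree at most $2K$ are estimable, and that $\lambda\|\theta\|\le1$ on $\Theta$. On $\Theta$ the Jacobian of $u$ is then invertible, and $\|u(\theta)-u(\theta')\|\ge c\|\theta-\theta'\|$. The function
\[
h(\theta)=\prod_{j\le K}\|u(\theta)-u(\theta_j^*)\|^2
\]
is estimable, and $P^*h=0$. Since $V_j$ stays away from the other true atoms, $h(\theta)\ge c\|\theta-\theta_j^*\|^2$ on $V_j$.

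Up to a factor $\sqrt D$, $\Delta(P)$ is the maximum of $|P\chi-P^*\chi|$ over the finitely many functions $\chi=\chi_0\one_{V_k}$, where $k\le K$ and $\chi_0$ is $1$, a coordinate of $\theta-\theta_k^*$, or $\|\theta-\theta_k^*\|^2$. For such a $\chi$, consider the estimable function
\[
g(\theta)=\ell(u(\theta))\prod_{j\ne k}\|u(\theta)-u(\theta_j^*)\|^2,\qquad\ell\text{ affine}.
\]
It vanishes together with its gradient at $\theta_j^*$ for $j\neq k$. At $\theta_k^*$ the product is nonzero and the Jacobian of $u$ is invertible. So we can choose $\ell$ to give $g$ the same value and gradient as $\chi_0$ there. Taylor's formula on each cell $V_j$ now yields $|\chi-g|\le C\|\theta-\theta_j^*\|^2\le Ch$. Therefore $P^*\chi=P^*g$ and
\[
|P\chi-P^*\chi|\le|Pg-P^*g|+C\,|Ph-P^*h| .
\]
Take for the $\psi_j$ large enough multiples of the functions $\psi$ that represent $h$ and the various $g$.
\end{proof}

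\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Fix $\epsilon>0$. By Chebyshev's inequality there is $M$ such that, for all $n$, the event
\[
T_n=\bigg\{\max_{j\le J}\Big|\frac1n\sum_{i\le n}\psi_j(X_i)-\int\psi_j\,\dd Q\Big|\le\frac M{\sqrt n}\bigg\}
\]
has probability at least $1-\epsilon$ under $Q$.

Suppose instead that the data are drawn from $Pf$, with $\Delta(P)\ge2M/\sqrt n$, and let $j$ attain the maximum in Lemma \ref{lem:moments}. On $T_n$, the sample mean of $\psi_j$ is at least $\Delta(P)/2$ away from its expectation. By Hoeffding's inequality this has probability at most $2e^{-c_0n\Delta(P)^2}$, for a constant $c_0>0$. Setting $C_M=2e^{4c_0M^2}$ also covers the case $\Delta(P)<2M/\sqrt n$. Thus, for every $P$,
\[
\E_Q\big[\one_{T_n}L_n(P)\big]=(Pf)^{\otimes n}(T_n)\le C_M\,e^{-c_0n\Delta(P)^2}.
\]
Theorem \ref{thm:evidence} and Fubini's theorem now give
\begin{align*}
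\E_Q\,\Pi(B_n\mid X_{1:n})&\le2\epsilon+\frac{C_M}{c_\epsilon}\,n^{\kappa/2}\int_{B_n}e^{-c_0n\Delta^2}\dd\Pi\\
&=2\epsilon+\frac{C_M}{c_\epsilon}\int_0^\infty2c_0t\,e^{-c_0t^2}\Big[n^{\kappa/2}\,\Pi\big(B_n\cap\{\Delta\le t/\sqrt n\}\big)\Big]\dd t .
\end{align*}
The bracket tends to zero by hypothesis, and it is at most $Ct^\kappa$ by Proposition \ref{prop:prior}. The integral therefore vanishes in the limit by dominated convergence. Since $\epsilon$ is arbitrary, the result follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transition}}

\begin{proof}
We first check that, for small $r$ and all $t>0$,
\begin{equation}\label{eq:box}
\Pi(\rho\le r,\ R_K\le t)\le Cr^{\kappa-\alpha}t^\alpha .
\end{equation}
Fix the permutation in the definition of $\rho$. On the event in \eqref{eq:box} we have $R_{k-1}\ge w_k\ge w_-/2$ for $k\le K$. So for $k<K$ the ratio $v_k=w_k/R_{k-1}$ lies within $Cr$ of a fixed point of $(0,1)$, while $1-v_K=R_K/R_{K-1}\le2t/w_-$. Each of $\theta_1,\dots,\theta_K$ lies in a fixed ball of radius $r$. Independence and a sum over permutations give \eqref{eq:box}. Taking $t=Kr$ and using \eqref{eq:rho}, we also get $\Pi(\rho\le r)\le Cr^\kappa$.

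Let $r_n=m_n/\sqrt n$ with $m_n\to\infty$ slowly. By Theorem \ref{thm:main} and Proposition \ref{prop:transfer}, events $E_n$ have vanishing posterior probability as soon as $\Pi(E_n\cap\{\rho\le r_n\})=o(n^{-\kappa/2})$.

For $E_n=\{R_K<1/(M_n\sqrt n)\}$, this prior probability is at most $Cm_n^{\kappa-\alpha}M_n^{-\alpha}n^{-\kappa/2}$ by \eqref{eq:box}. That suffices if $m_n$ grows slowly enough, which proves the first assertion.

Next let $N=\lceil\beta\log n\rceil>K$. Under the prior, $\log(R_K/R_N)=-\sum_{K<k\le N}\log(1-v_k)$ is a sum of $N-K$ independent exponential variables of mean $1/\alpha$, and it is independent of $\rho$. By the law of large numbers, the event
\[
E_n=\big\{|\log(R_K/R_N)-(\beta/\alpha)\log n|>(\epsilon/2)\log n\big\}
\]
satisfies $\Pi(E_n)\to0$. Then $\Pi(E_n\cap\{\rho\le r_n\})\le Cm_n^\kappa\,\Pi(E_n)\,n^{-\kappa/2}$, which again suffices if $m_n$ grows slowly enough. Finally, Theorem \ref{thm:main} and the first assertion give $|\log R_K+\frac12\log n|\le(\epsilon/2)\log n$ with posterior probability tending to one. Combining the two bounds proves the second assertion.
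\end{proof}

\end{document}
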